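# Commitment and Flexibility for Sophisticated Agents: The Exact Price of Present Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

People who know that they are present-biased can protect themselves by committing in advance, but a commitment made today cannot respond to what will be learned tomorrow. This tension between *commitment* and *flexibility* is central to the economics of self-control. Optimal commitments have been characterized in savings problems with one-dimensional shocks. For arbitrary multi-step tasks, the worst-case theory of sophisticated agents has assumed that nothing is learned along the way.

We study a sophisticated agent with bias $b$ on an arbitrary task graph of depth $n$. On reaching a node, the agent privately learns the weights of the outgoing edges, which are independent across nodes. We determine exactly, for every $n$ and $b$, how far from optimal the agent can be under the best commitment device. For an agent collecting rewards, the worst-case ratio is $b^{n-1}$ with no commitment and $1+(1-1/b)(n-1)$ with edge deletion. It is $\Theta(n^{1-1/b})$ with fines that are billed later, and $(1-1/b)\ln n+O(1)$ with fines that are paid on the spot. With deposits of which a fraction $\rho$ is returned, it increases to $1/\rho$. For an agent paying costs, the ratio tends to $b$ under all of these devices.

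The bounds for fines and deposits are cases of one theorem. They are achieved by posting a single linear penalty schedule at each node, and no randomized, history-dependent mechanism improves on them. We also give a logarithmic guarantee that needs no knowledge of $b$, and a polylogarithmic guarantee for true hyperbolic discounting.

## 1 Introduction

A retirement account charges for early withdrawals, but it does not forbid them. The charge is there because its owner expects to be tempted. The withdrawal is allowed because the owner may face a real emergency, and no one else can tell the two situations apart. Spending limits and fiscal rules face the same difficulty: a rule that blocks every lapse also blocks some good decisions.

**Present Bias and Commitment.** An agent with *present bias* $b>1$ multiplies the payoff of the current step by $b$ when comparing it with later payoffs [15, 20]. The agent is *sophisticated* if it correctly expects its future selves to do the same [17]. Kleinberg and Oren [13] modeled multi-step tasks as directed acyclic graphs, and Kleinberg, Oren and Raghavan [14] analyzed sophisticated agents in that model. They showed that such an agent pays at most $b$ times the optimal cost, but may collect an exponentially small fraction of the optimal reward. They proposed several commitment devices, and closed by asking for a fuller account of what such devices can achieve.

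In the model of [14] all weights are known in advance. Unrestricted commitment is then perfect, since the agent can delete every edge off an optimal path, and a question arises only when the device itself is limited. In the economics literature, the main obstacle to commitment is that the agent has not yet learned what it will need.

**Commitment versus Flexibility.** Two small examples show what changes when information arrives over time. In both, $b=2$.

> *An example in which a fine helps.* An agent can empty an account in any one of $n$ months, and must do so by the last. Each month it learns what the money would be worth right now: $0.6$ with probability $0.9$, and $4.6$ otherwise. The mean is $1$. For large $n$, an optimal agent waits for an emergency and earns nearly $4.6$. The sophisticated agent always withdraws at once, because $2\cdot 0.6>1$, and earns $1$. Forbidding withdrawals in some months only moves the withdrawal to the first permitted month, which again earns $1$. But a fine of $0.2$ on early withdrawals deters exactly the frivolous ones, and the agent earns nearly $4.4$.

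> *An example in which no fine helps.* Now let the money be worth $1/2$ plus an exponential random variable of mean $1/2$. Suppose waiting is worth $1$. Under a fine $p$, the agent withdraws when the money is worth more than $p+1/2$. By memorylessness, it then nets exactly $1$ on average. Working backward from the last month, the agent earns $1$ whatever the fines are. An optimal agent earns about $\frac12\ln n$.

Amador, Werning and Angeletos [2] characterized optimal commitment in a consumption–savings model with private taste shocks, and identified when a minimum-savings rule is optimal. Ambrus and Egorov [3] showed that burning money can be part of the optimum. Halac and Yared [9] treated persistent shocks, and Heidhues and Strack [11] gave a stopping problem in which a flat tax helps a sophisticated agent. In these works the private information is one-dimensional. In a general task, every step is a multi-dimensional screening problem whose solution changes the incentives at all earlier steps.

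On task graphs, Albers and Kraft [1] compared penalties with prohibitions for naive agents with known costs. Gravin, Immorlica, Lucier and Pountourakis [8] studied naive agents whose bias is random, and asked about agents who anticipate this. To our knowledge, no guarantee has been available for commitment by sophisticated agents with private information on general tasks.

**A Graph-Theoretic Model with Private Shocks.** We make one change to the model of [14]. The weights of the edges out of a node are random, and the agent learns them privately on reaching that node. Weights at one node may be arbitrarily correlated, while different nodes are independent. The benchmark is an unbiased agent who receives the same information at the same times.

A commitment device may attach penalties to edges, and whatever it keeps is lost to the agent. We describe a kind of penalty by its *waste rate* $\gamma$: the true loss needed to deter the present self by one unit of immediate payoff. A fine paid on the spot has $\gamma=1$. A fine billed later has $\gamma=b$, since the present self discounts it. A partly refunded deposit has $\gamma<1$.

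**Overview of Results: The Exact Ratio.** Our main result (Theorem 2.2) gives the worst-case ratio under the best device, for every depth $n$, bias $b$ and waste rate $\gamma\le b$. For rewards, it equals the value of a classical optimal stopping problem with $n$ independent draws from an explicit generalized Pareto distribution. For costs, it is the reciprocal of the value of the corresponding minimization problem. The table gives the consequences for $n\ge2$, together with the cases without penalties.

| Device | Reward ratio | Cost ratio |
|---|---|---|
| None | $b^{n-1}$ | $b$ |
| Deleting edges | $1+(1-1/b)(n-1)$ | $b$ |
| Fines billed later | $\sim b^{-1/b}\,n^{1-1/b}$ | increases to $b$ |
| Fines paid on the spot | $(1-1/b)\ln n+O(1)$ | increases to $b$ |
| Deposits with refund rate $\rho\in(0,1)$ | increases to $1/\rho$ | increases to $b$ |

In particular, the second example above is exactly the worst instance for fines paid on the spot, among all graphs and all distributions. There is also a sharp transition at $\gamma=1$: the reward ratio is bounded below this value, logarithmic at it, and polynomial above it. Moving a fine by a single period can therefore change the guarantee exponentially. Finally, costs and rewards trade places. Commitment improves the reward guarantee enormously, while on long tasks no penalty with positive waste improves the cost guarantee of [14].

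The devices that achieve these bounds are simple. At each node, they charge every edge in proportion to the future value that it gives up. The difficulty is that a constant-factor loss at each node would compound exponentially, so the one-step analysis has to be essentially lossless.

**Overview of Results: Other Forms of Present Bias.** Kleinberg, Oren and Raghavan also raise the case of agents who are uncertain about their own bias. We show that one schedule of fines gives reward ratio at most $H_n=1+\frac12+\dots+\frac1n$ for all sophisticated agents at once. The bias may be unknown, may fluctuate, and may be learned along the way (Theorem 5.1). We then turn to true hyperbolic discounting, under which the selves disagree about the timing of all future payoffs. Here fines reduce the reward ratio from exponential to $O(\log^2 n)$ (Theorem 5.2).

**Connections to Money Burning.** Hartline and Roughgarden [10] showed that burning the payments in a single-item auction costs a factor $\Theta(\log n)$, with the exponential distribution as the hard case. Later work treated online single-parameter settings [7, 18] and multi-parameter settings [5, 6]. Recently, Ezra [4] obtained the tight factor $H_n$ for arbitrary valuations in static environments. We borrow from this literature the idea of averaging over price levels, and our lower bound uses Myerson's payment identity [16].

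The bidders in those models do not care about one another's payoffs. Our selves do, and this produces the dependence on $b$ and on the timing of penalties. The two settings meet at $b=\infty$, where the selves act as unrelated customers. There our bound says that in any finite online allocation problem with $n$ independent customers, posted prices yield consumer surplus at least $1/H_n$ of the optimal online welfare.

## 2 Behavior of Sophisticated Agents with Private Shocks

Let $G$ be a finite directed acyclic graph with a start node $s$ and a target $t$ that is reachable from every node. The *height* of a node is the largest number of edges on a path from it to $t$. The *depth* $n$ is the height of $s$.

On arriving at a node $u\ne t$, the agent privately observes the rewards $(r_e)$ of the edges leaving $u$. These are nonnegative and have finite means. Their joint distribution is known, and the vectors at different nodes are independent.

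For a function $F$ on nodes, we write $F_e$ for its value at the head of $e$. All proofs are unchanged if an edge leads to a random, publicly observed node and $F_e$ denotes the expectation. The model therefore covers finite-horizon Markov decision processes with independent private payoff shocks.

Put $\beta=1/b$ and $a=1-\beta$. Let $V(u)$ and $W(u)$ be the expected total rewards from $u$ of an optimal agent and a sophisticated agent. Then $V(t)=W(t)=0$, and
$$V(u)=\mathbb E\max_e\,(r_e+V_e),\qquad W(u)=\mathbb E\,[r_{e}+W_{e}]\ \text{ where } e\in\arg\max_{e'}\,(r_{e'}+\beta W_{e'}).$$
Ties are broken by any fixed rule. The *reward ratio* is $V(s)/W(s)$. In the cost version, the weights are costs $c_e\ge 0$, maxima become minima, and the *cost ratio* is $W(s)/V(s)$. As in [14], we evaluate the agent by its unbiased total. This is also the objective of a self who selects a device one period before the task begins.

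All of our lower bounds use the *fan*. It has nodes $s=v_1,\dots,v_n$, an edge of weight $0$ from $v_i$ to $v_{i+1}$ for $i<n$, and an edge of weight $X_i$ from each $v_i$ to $t$. Taking the edge to $t$ is called *stopping*.

Without commitment, the arguments of [14] carry over directly.

**Claim 2.1.** *For $n\ge2$ and no commitment, the supremum of the reward ratio is $b^{n-1}$, and the supremum of the cost ratio is $b$.*

**Proof.** For rewards, $W(u)\ge \mathbb E\max_e(r_e+\beta W_e)$, with $W=V$ at height $1$. By induction, $W(u)\ge\beta^{h-1}V(u)$ at height $h$. For costs, $W(u)\le\mathbb E\min_e(bc_e+W_e)$, and induction gives $W(u)\le bV(u)$.

For tightness, take the fan with $X_i=c^{i-1}$ and $1<c<b$. The reward-seeking agent stops at once, which gives ratio $c^{n-1}$. For costs, take $X_1=1$ and $X_i=c$ for $i\geq 2$. The agent does not stop at $v_1$, which gives ratio $c$. Now let $c$ approach $b$. ∎

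### 2.1 Commitment Devices

A penalty consists of a charge $y$ paid now and a charge $z$ settled later, where $z<0$ is a refund. The present self perceives $p=y+\beta z$, which we call the *bite*. The true loss is $y+z$. Penalties have *waste rate* $\gamma$ if $p\ge0$ and the true loss is $\gamma p$.

Thus fines paid on the spot have $\gamma=1$, and fines billed later have $\gamma=b$. A deposit of which a fraction $\rho$ is returned has
$$\gamma=\frac{1-\rho}{1-\beta\rho}.$$

A *posted device* assigns each edge a bite $p_e\in[0,\infty]$. The value $\infty$ deletes the edge, and every node other than $t$ keeps at least one outgoing edge. Under such a device,
$$W(u)=\mathbb E\,[r_e-\gamma p_e+W_e]\ \text{ where } e\in\arg\max_{e'}\,(r_{e'}-p_{e'}+\beta W_{e'}).$$
In the cost version, the penalties are added to the costs.

Our lower bound applies to a much larger class. In a *general mechanism*, each self sends a message. The mechanism responds with a lottery over outgoing edges and penalties, which may depend on the whole public history of messages and outcomes. A penalty of bite $p\ge0$ must have true loss at least $\gamma p$.

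The selves play a perfect public equilibrium. That is, each self's message depends on the public history and its own shock, and is optimal given the behavior of later selves. The designer may select the equilibrium, and expected penalties are assumed finite.

### 2.2 The Worst-Case Ratio

Fix $\gamma>0$, and define
$$m(x)=a+(\gamma-1)(x-\beta)=1-x+\gamma(x-\beta).$$
Let $\bar x=\beta+a/(1-\gamma)$ if $\gamma<1$, and $\bar x=\infty$ otherwise. Then $\bar x>1$, and $m>0$ on $[\beta,\bar x)$.

Let $X$ be the random variable on $[\beta,\bar x)$ with hazard rate $\gamma/m(x)$. Its tail is
$$S(x)=\Pr[X>x]=\begin{cases}(m(x)/a)^{-\gamma/(\gamma-1)}&\gamma\ne1,\\ e^{-(x-\beta)/a}&\gamma=1.\end{cases}$$
Put $L(x)=m(x)S(x)$. Then $L'=(\gamma-1)S-\gamma S=-S$, and $L(x)\to0$ as $x\to\bar x$. Hence
$$L(x)=\mathbb E\,(X-x)^+,\qquad L'=-L/m,\qquad L(\beta)=a,\qquad \mathbb E X=1.\tag{1}$$

Define two sequences by $K_1=k_1=1$ and
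$$K_{h+1}=\mathbb E\max(X,K_h)=K_h+L(K_h),\qquad k_{h+1}=\mathbb E\min(X,k_h)=1-L(k_h).$$
These are the values of optimally selecting a large draw, or a small draw, from a sequence of independent copies of $X$. The sequence $K_h$ increases within $[1,\bar x)$, and $k_h$ decreases within $[\beta,1]$.

**Theorem 2.2.** *Let $b>1$, $0<\gamma\le b$ and $n\ge1$.*

1. *Every reward instance of depth $n$ has a posted device with $V(s)\le K_nW(s)$. Every cost instance of depth $n$ has a posted device with $W(s)\le V(s)/k_n$.*
2. *There is an instance of depth $n$ on which every general mechanism has $V(s)\ge K_nW(s)$. When its weights are read as costs, every general mechanism has $W(s)\ge V(s)/k_n$.*

We prove the first part in Section 3 and the second in Section 4. The growth rates in our table follow from the next claim, which is proved in Appendix A.

**Claim 2.3.** *For every $\gamma>0$, $k_n$ decreases to $1/b$. Moreover:*

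- *If $\gamma<1$, then $K_n$ increases to $\bar x$. For deposits with refund rate $\rho$, we have $\bar x=1/\rho$.*
- *If $\gamma=1$, then $\beta+a\ln n\le K_n\le\beta+aH_n$.*
- *If $\gamma>1$, then $K_n\sim\frac{a}{\gamma-1}(\gamma n)^{1-1/\gamma}$.*

## 3 Guiding an Agent with Linear Penalties

We build the device in reverse topological order. Suppose that the agent's value at every successor of $u$ is within a factor $K$ of optimal. The optimal agent at $u$ then puts weight at most $K$ on these values, while the present self puts weight $\beta$ on them. A penalty proportional to the value given up can raise this weight to any $x\ge\beta$, but the penalty is itself a loss. We show that some $x$ always balances the two effects well.

### 3.1 A Single Decision

Consider one node, with integrable rewards $r_e$ of either sign and fixed continuation values $w_e$. Let
$$w=\max_e w_e,\qquad d_e=w-w_e\ge0.$$
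The *linear penalty of slope $x\ge\beta$* sets $p_e=(x-\beta)d_e$. Slope $\beta$ imposes no penalty. Slope $\infty$ deletes the edges with $d_e>0$ and leaves the others free.

Let $Y(x)$ be the expectation of $r_e-\gamma p_e+w_e$ at the edge that the agent chooses under slope $x$. Define
$$\phi(x)=\mathbb E\max_e\,(r_e-xd_e),\qquad g(x)=\phi(x)-m(x)\Delta(x),$$
where $\Delta(x)$ is the expectation of the largest $d_e$ among the edges that maximize $r_e-xd_e$. In particular, $g(\beta)=\phi(\beta)-a\Delta(\beta)$.

**Claim 3.1.** *Let $x,K\in[\beta,\bar x)$.*

1. *Under any tie-breaking rule, $Y(x)\ge w+g(x)$.*
2. *Let $\mu_K$ be the measure on $[\beta,K]$ with density $L(K)/(L(x)m(x))$. Its total mass is $1-L(K)/a$, and*
$$\int g\,d\mu_K=\phi(K)-\frac{L(K)}{a}\,\phi(\beta).$$

**Proof.** Under slope $x$, the present self maximizes
$$r_e-(x-\beta)d_e+\beta(w-d_e)=\beta w+(r_e-xd_e).$$
The true payoff of the edge it chooses is
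$$r_e-\gamma(x-\beta)d_e+w-d_e=w+(r_e-xd_e)-m(x)d_e.$$
Since $m(x)>0$, taking expectations proves the first part.

For each realization of the rewards, $\max_e(r_e-xd_e)$ is convex and piecewise linear in $x$. Its left derivative is minus the largest $d_e$ among the maximizers. By bounded convergence, $\phi$ is a Lipschitz function with left derivative $-\Delta$. Using (1), almost everywhere on $[\beta,K]$ we have
$$\Big(\frac1L\Big)'=\frac1{Lm},\qquad \Big(\frac{\phi}{L}\Big)'=\frac{\phi-m\Delta}{Lm}=\frac{g}{Lm}.$$
Integrating both identities from $\beta$ to $K$ and multiplying by $L(K)$ proves the second part. ∎

The number of edges and the correlations among their rewards play no further role. They enter only through the function $\phi$ of one variable.

### 3.2 Collecting Rewards

**Claim 3.2.** *Suppose that all $r_e$ and $w_e$ are nonnegative, and let $1\le K<\bar x$. Then some slope in $[\beta,K]\cup\{\infty\}$ has a payoff $Y$ with*
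$$\mathbb E\max_e\,(r_e+Kw_e)\le\big(K+L(K)\big)\,Y.$$

**Proof.** Add an atom of mass $L(K)/a$ at $\beta$ to $\mu_K$. By Claim 3.1 the result is a probability measure, and the mean of $g$ under it is
$$\phi(K)-\frac{L(K)}a\phi(\beta)+\frac{L(K)}a\big(\phi(\beta)-a\Delta(\beta)\big)=\phi(K)-L(K)\Delta(\beta).$$
Since $w_e\ge0$, every $d_e$ is at most $w$, and so $\Delta(\beta)\le w$. Hence some $x\in[\beta,K]$ has
$$Y(x)\ge w+\phi(K)-L(K)\,w.\tag{2}$$
Also $Y(\infty)\ge w$, because rewards are nonnegative. Let $Y$ be the larger of $Y(x)$ and $Y(\infty)$. Then
$$\mathbb E\max_e\,(r_e+Kw_e)=Kw+\phi(K)\le Y+\big(K-1+L(K)\big)w\le\big(K+L(K)\big)Y.\qquad∎$$

**Proof of Theorem 2.2(1) for rewards.** We use induction on the height, fixing the penalties at lower nodes first.

**Inductive hypothesis:** Every node $u$ of height $h$ has $V(u)\le K_hW(u)$.

**Base case:** At height $1$ all edges lead to $t$. With no penalties, the agent takes the largest reward, and $W(u)=V(u)$.

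**Inductive step:** Let $u$ have height $h+1$. Since the sequence $K_h$ is increasing, every edge out of $u$ has $0\le V_e\le K_hW_e$. Post the penalty given by Claim 3.2 for $w_e=W_e$ and $K=K_h$. This does not affect behavior at any successor of $u$. Therefore
$$V(u)\le\mathbb E\max_e\,(r_e+K_hW_e)\le\big(K_h+L(K_h)\big)W(u)=K_{h+1}W(u).\qquad∎$$

Nothing in this argument requires $\beta>0$. It also applies to a *myopic* agent, with $\beta=0$ and $a=1$, as do the bounds on $K_n$ in Claim 2.3. We use this in Section 5.

The induction goes through with any penalties at $u$ that are at least as good as the linear ones. Raising $W(u)$ is exactly what the preceding self wants. So the guarantee also holds if commitments can be made only one step ahead, with each self selecting the best penalties for the next.

The device is also easy to find when the distributions have explicitly given finite supports and ties favor larger $w_e$. The agent's choices change only where two lines $r_e-xd_e$ cross, and $Y(x)$ is nonincreasing between crossings. It suffices to try $\beta$, $\infty$ and the crossing points, which takes polynomially many arithmetic operations.

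### 3.3 Paying Costs

The same measure, with a lighter atom, handles costs.

**Claim 3.3.** *Consider a node with costs $c_e\ge0$ and continuation costs $C_e\ge0$. Let $k\in[\beta,1]$ and $k'=1-L(k)$. Then some slope in $[\beta,k]$ has an expected total cost $T$ with*
$$k'\,T\le\mathbb E\min_e\,(c_e+kC_e).$$

**Proof.** Apply Claim 3.1 with $r_e=-c_e$ and $w_e=-C_e$. Write $C=\min_eC_e$, so that $d_e=C_e-C$. Since costs are nonnegative,
$$\phi(\beta)=-\mathbb E\min_e\,(c_e+\beta d_e)\le-\beta\Delta(\beta).$$
Add an atom of mass $\beta L(k)/a$ at $\beta$ to $\mu_k$. The total mass becomes $1-L(k)=k'>0$, and the integral of $g$ becomes
$$\phi(k)-L(k)\big(\phi(\beta)+\beta\Delta(\beta)\big)\ge\phi(k).$$
So some $x\in[\beta,k]$ has $k'g(x)\ge\phi(k)$. Under this slope, $T\le C-g(x)$. Since $k'=\mathbb E\min(X,k)\le k$, we obtain
$$k'T\le kC-\phi(k)=\mathbb E\min_e\,(c_e+kC_e).\qquad∎$$

**Proof of Theorem 2.2(1) for costs.** We show by induction that $k_hW(u)\le V(u)$ at height $h$. At height $1$, no penalties are needed and $W(u)=V(u)$. At height $h+1$, every outgoing edge has $k_hW_e\le V_e$. Claim 3.3, with $C_e=W_e$ and $k=k_h$, gives a penalty for which
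$$k_{h+1}W(u)\le\mathbb E\min_e\,(c_e+k_hW_e)\le V(u).\qquad∎$$

### 3.4 Deleting Edges

We now allow any set of edges to be deleted, but no other penalties.

**Theorem 3.4.** *Under the best edge deletion, the supremum of the reward ratio over instances of depth $n$ is $1+a(n-1)$. For $n\ge2$, the supremum of the cost ratio is $b$.*

**Proof.** For the upper bound on rewards we use only the slopes $\beta$ and $\infty$, neither of which charges anything. The function $\phi$ is nonincreasing, so for every $K\ge1$,
$$Y(\beta)\ge w+\phi(\beta)-a\Delta(\beta)\ge w+\phi(K)-aw.$$
This is (2) with $a$ in place of $L(K)$. The rest of Section 3.2 now gives the recurrence $K\mapsto K+a$, and hence the bound $1+a(n-1)$. The upper bound for costs is Claim 2.1.

For tightness, fix $0<\varepsilon<a$ and take the fan with independent weights
$$X_i=\beta+\varepsilon+\frac{a-\varepsilon}{\varepsilon}B_i,$$
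where $B_i$ is Bernoulli with mean $\varepsilon$. Then $\mathbb EX_i=1$, and $X_i>\beta$ always.

Suppose $W(v_{i+1})=1$. At $v_i$, a reward-seeking agent stops whenever it is allowed to, and a cost-minimizing agent continues whenever it is allowed to. In either case the choice does not depend on $X_i$, and so $W(v_i)=1$. Since $W(v_n)=1$, every deletion gives $W(s)=1$.

Now let $\varepsilon\to0$. For each $y\ge1$ we have $\mathbb E\max(X_i,y)\to y+a$, so the optimal reward tends to $1+a(n-1)$. The optimal cost is at most $\mathbb E\min(X_1,1)$, which tends to $\beta$. ∎

## 4 The Limits of Commitment

A general mechanism can use lotteries, and it can punish a message by making the future worse. We now show that neither helps on the fan whose weights are independent copies of $X$. The reason is that lowering the continuation payoff is a penalty with waste rate $b$, which is no better than the penalties already available.

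We use one property of $X$. Its density is $\gamma S/m$, so every bounded measurable function $\sigma$ satisfies
$$\mathbb E\,[\sigma(X)m(X)]=\gamma\int_\beta^{\bar x}\sigma(y)S(y)\,dy=\gamma\,\mathbb E\int_\beta^X\sigma(y)\,dy.\tag{3}$$

**Proof of Theorem 2.2(2).** On this fan, the optimal reward is $K_n$ and the optimal cost is $k_n$. It suffices to show that every mechanism gives expected payoff at most $1$ in the reward version, and expected cost at least $1$ in the cost version. We prove this for every public history ending at $v_i$, by backward induction on $i$. At $v_n$ the agent must stop, and the statement follows from $\mathbb EX=1$. Now fix a public history ending at $v_i$ with $i<n$.

**Rewards.** Consider the equilibrium message of a self who observes $X_i=x$. Let $\sigma(x)$ be the resulting probability of stopping, and let $p(x)\geq0$ be the expected bite. By induction, the expected continuation payoff can be written as $1-\sigma(x)-\ell(x)$ with $\ell(x)\ge0$. Put
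$$\tau(x)=p(x)+\beta\ell(x)\ge0.$$
Since $\gamma\beta\le1$, the true payoff given $x$ is at most
$$\sigma(x)x-\gamma p(x)+1-\sigma(x)-\ell(x)\le1+\sigma(x)(x-1)-\gamma\tau(x).\tag{4}$$

Later selves respond only to the public history and their own shocks. So a self who observes $x$ and sends the message of $x'$ perceives the payoff
$$\beta+\sigma(x')(x-\beta)-\tau(x').$$
In equilibrium this is maximized at $x'=x$. Hence $U(x)=\sigma(x)(x-\beta)-\tau(x)$ is a maximum of affine functions with slopes in $[0,1]$, and $\sigma(x)$ is a subgradient of $U$ at $x$. It follows that $U(x)=U(\beta)+\int_\beta^x\sigma$. Since $U(\beta)=-\tau(\beta)\le0$,
$$\tau(x)\ge\sigma(x)(x-\beta)-\int_\beta^x\sigma(y)\,dy.$$
Substituting into (4) and using the definition of $m$, the expected payoff is at most
$$1-\mathbb E\,[\sigma(X)m(X)]+\gamma\,\mathbb E\int_\beta^X\sigma(y)\,dy.$$
By (3), this equals $1$.

**Costs.** By induction, the expected continuation cost is now $1-\sigma(x)+\ell(x)$ with $\ell(x)\ge0$. With $\tau=p+\beta\ell$ as before, the true cost given $x$ is at least $1+\sigma(x)(x-1)+\gamma\tau(x)$.

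The present self minimizes $\beta+\sigma(x')(x-\beta)+\tau(x')$ over $x'$. So $U(x)=\sigma(x)(x-\beta)+\tau(x)$ is concave with supergradient $\sigma(x)$, and $U(\beta)\ge0$. This gives
$$\tau(x)\ge\int_\beta^x\sigma(y)\,dy-\sigma(x)(x-\beta).$$
The expected cost is therefore at least $1-\mathbb E[\sigma(X)m(X)]+\gamma\,\mathbb E\int_\beta^X\sigma$, which again equals $1$. ∎

A mechanism that charges no penalties is a general mechanism for every $\gamma$. Taking $\gamma=b$, we see that no system of lotteries and history-dependent prohibitions can guarantee a reward ratio of $o(n^{1-1/b})$.

## 5 Other Forms of Present Bias

### 5.1 Agents Who Are Uncertain about Their Bias

Suppose now that the self at $u$ has its own factor $\beta_u\in(0,1]$. These factors may be random, correlated over time, and correlated with current and past rewards. Each self knows its current factor and has correct Bayesian beliefs about the future. We continue to assume that the rewards at a node are independent of everything the agent knows before arriving there.

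The path of a sophisticated agent is not monotone in its bias [14], so designing for the largest possible bias is not obviously safe. It is safe, however, to design for an agent who ignores the future entirely.

**Theorem 5.1.** *Every reward instance of depth $n$ has a schedule of fines, paid on the spot, under which every such agent has reward ratio at most $H_n$ in every equilibrium. For each $\rho\in(0,1)$, it has a schedule of deposits with refund rate $\rho$ under which the ratio is at most $1/\rho$.*

**Proof.** Treat fines as the case $\rho=0$. Apply Section 3.2 to the myopic agent, for whom $\gamma=1-\rho$ and the bite $p_e$ is the amount paid up front. Let $M(u)$ be the myopic agent's value under the resulting device. By Claim 2.3, $V(s)\le H_nM(s)$ if $\rho=0$, and $V(s)\le M(s)/\rho$ otherwise.

We show by induction on the height that the actual agent's expected payoff from $u$ is at least $M(u)$, conditional on anything it knew before arriving. This is trivial at $t$.

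At $u\neq t$, let $A_e=r_e-p_e$. Let $B_e$ be the refund $\rho p_e$ plus the conditional expected payoff after taking $e$. By induction, $B_e\ge\rho p_e+M_e$. Let $e$ be the agent's choice and $e'$ the myopic choice. Then
$$\beta_u(B_e-B_{e'})\ge A_{e'}-A_e\ge0.$$
Since $0<\beta_u\le1$, it follows that $B_e-B_{e'}\ge A_{e'}-A_e$. Hence
$$A_e+B_e\ge A_{e'}+B_{e'}\ge r_{e'}-(1-\rho)p_{e'}+M_{e'}.$$
The right side has expectation $M(u)$. ∎

By Theorem 2.2, knowing $b$ improves the guarantee for fines only by an asymptotic factor of $1-1/b$. For deposits it gives no asymptotic improvement.

### 5.2 Hyperbolic Discounting

Finally, let each self evaluate a stream of net payoffs $y_0,y_1,\dots$ as $\sum_kD(k)y_k$, where $1=D(0)\ge D(1)\ge\dots>0$. We assume *decreasing impatience*, meaning that $D(k+1)/D(k)$ is nondecreasing. The main example is hyperbolic discounting, $D(k)=1/(1+\kappa k)$ with $\kappa>0$.

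We still measure the agent by its undiscounted total $W(s)$. Without commitment the reward ratio is exponential, by the fan of Claim 2.1 with $1<c<1/D(1)$.

**Theorem 5.2.** *Suppose $D(N)\le1/(2n)$, and let $\Sigma=\sum_{k=0}^ND(k)$. Every reward instance of depth $n$ has a schedule of fines, paid on the spot, under which a sophisticated agent satisfies $V(s)\le2\Sigma H_n\,W(s)$. For hyperbolic discounting with fixed $\kappa$, the ratio is $O(\log^2n)$.*

The continuation value perceived by a self is no longer a fixed multiple of the true one. We therefore apply our one-step bound to a different quantity, the sum of the utilities of all the selves. To pass between the two, we use the representation of discounting as altruism toward later selves [19].

**Proof.** Define $f_1,f_2,\dots$ by $D(j)=\sum_{i=1}^jf_iD(j-i)$ for $j\ge1$. These numbers are nonnegative, by an argument of Kaluza [12]. Indeed, $f_1=D(1)$, and
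$$D(j)f_{j+1}=\sum_{i=1}^jf_i\,\big[D(j+1)D(j-i)-D(j)D(j+1-i)\big],$$
where each bracket is nonnegative by decreasing impatience.

Let $\nu_j=1-\sum_{i\le j}f_i$, so that $1=\nu_0\ge\nu_1\ge\cdots$. The generating functions of $D$ and $\nu$ are $1/(1-f(z))$ and $(1-f(z))/(1-z)$. Hence
$$\sum_{j=0}^J\nu_jD(J-j)=1\quad\text{for all }J\ge0.\tag{5}$$
Take $J=n-1+N$ and split the sum at $j=n-1$. This gives $1\le(n-1)D(N)+\nu_{n-1}\Sigma$, and so $\nu_{n-1}\ge1/(2\Sigma)$.

Given the fines, let $u=u_0,u_1,\dots$ be the agent's path from $u$, and let $y_0,y_1,\dots$ be its net payoffs. After the target is reached, set $u_k=t$ and $y_k=0$. Define
$$U(u)=\mathbb E\sum_kD(k)y_k,\qquad P(u)=\mathbb E\sum_kD(k+1)y_k,\qquad Z(u)=\sum_j\mathbb E\,U(u_j).$$
Thus $U(u)$ is the utility of the self at $u$, and $P(u)$ is the value of $u$ as perceived one step earlier. Since $\mathbb E\,U(u_j)=\sum_kD(k)\,\mathbb Ey_{j+k}$, the definition of $f$ and equation (5) give
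$$P(u)=\sum_jf_{j+1}\,\mathbb E\,U(u_j),\qquad W(u)=\sum_j\nu_j\,\mathbb E\,U(u_j).\tag{6}$$

Let $K_h\le H_h$ be the sequence for $\beta=0$ and $\gamma=1$. We choose the fines by induction so that every node $u$ of height $h$ has $U(u)\ge0$ and $V(u)\le K_hZ(u)$. At height $1$, no fines are needed and $U=Z=V$.

At height $h+1$, induction and (6) give $P_e\ge0$ and $Z_e\ge0$ for every outgoing edge. Put $\tilde r_e=r_e+P_e\ge r_e$. The self at $u$ picks $e$ to maximize $\tilde r_e-p_e$, and
$$U(u)=\mathbb E\,[\tilde r_e-p_e],\qquad Z(u)=\mathbb E\,[\tilde r_e-p_e+Z_e].$$
This is precisely the decision of a myopic agent with rewards $\tilde r_e$ and continuation values $Z_e$. Claim 3.2 provides fines with
$$K_{h+1}Z(u)\ge\mathbb E\max_e\,(\tilde r_e+K_hZ_e)\ge V(u).$$
A linear penalty leaves some edge free, so $U(u)\ge0$. This completes the induction.

Only terms with $j\le n-1$ contribute to (6) at $s$. Therefore
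$$W(s)\ge\nu_{n-1}Z(s)\ge \frac{V(s)}{2\Sigma H_n}.$$
For hyperbolic discounting, take $N=\lceil2n/\kappa\rceil$. Then $\Sigma\le1+\kappa^{-1}\ln(1+\kappa N)=O(\log n)$. ∎

## 6 Conclusion

We have determined the worst-case loss from present bias when a sophisticated agent commits optimally but learns its payoffs only as it goes. The answer depends on the form of the penalties through one number, their waste rate. For every such rate, the worst task is a stopping problem, and posted linear penalties match the guarantee of the most general mechanisms.

Several questions remain. First, our proofs rely on shocks being independent across nodes. What can be guaranteed when today's shock also carries private news about the future? Second, we have not shown that the $O(\log^2n)$ bound for hyperbolic discounting is tight, and for more slowly decaying discount functions Theorem 5.2 gives much less. Which discount functions admit a polylogarithmic ratio? Finally, Theorem 5.1 allows uncertainty about the bias but requires correct beliefs. It would be valuable to know how much of it survives for agents who underestimate their bias.

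## References

[1] S. Albers and D. Kraft. On the value of penalties in time-inconsistent planning. *ICALP*, 2017.

[2] M. Amador, I. Werning, and G.-M. Angeletos. Commitment vs. flexibility. *Econometrica*, 74(2):365–396, 2006.

[3] A. Ambrus and G. Egorov. Comment on "Commitment vs. flexibility." *Econometrica*, 81(5):2113–2124, 2013.

[4] T. Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.

[5] T. Ezra, D. Schoepflin, and A. Shaulker. Multi-parameter mechanisms for consumer surplus maximization. arXiv:2402.16972, 2024.

[6] D. Fotakis, D. Tsipras, C. Tzamos, and E. Zampetakis. Efficient money burning in general domains. *Theory of Computing Systems*, 59:619–640, 2016.

[7] A. Ganesh and J. Hartline. Combinatorial pen testing (or consumer surplus of deferred-acceptance auctions). *ITCS*, 2025.

[8] N. Gravin, N. Immorlica, B. Lucier, and E. Pountourakis. Procrastination with variable present bias. *EC*, 2016.

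[9] M. Halac and P. Yared. Fiscal rules and discretion under persistent shocks. *Econometrica*, 82(5), 2014.

[10] J. Hartline and T. Roughgarden. Optimal mechanism design and money burning. *STOC*, 2008.

[11] P. Heidhues and P. Strack. Identifying present-bias from the timing of choices. arXiv:1905.03959, 2019.

[12] T. Kaluza. Über die Koeffizienten reziproker Potenzreihen. *Mathematische Zeitschrift*, 28, 1928.

[13] J. Kleinberg and S. Oren. Time-inconsistent planning: A computational problem in behavioral economics. *EC*, 2014.

[14] J. Kleinberg, S. Oren, and M. Raghavan. Planning problems for sophisticated agents with present bias. *EC*, 2016. arXiv:1603.08177.

[15] D. Laibson. Golden eggs and hyperbolic discounting. *Quarterly Journal of Economics*, 112(2), 1997.

[16] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 6(1), 1981.

[17] T. O'Donoghue and M. Rabin. Doing it now or later. *American Economic Review*, 89(1):103–124, 1999.

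[18] M. Qiao and G. Valiant. Online pen testing. *ITCS*, 2023.

[19] M. Sáez-Martí and J. Weibull. Discounting and altruism to future decision-makers. *Journal of Economic Theory*, 122(2), 2005.

[20] R. H. Strotz. Myopia and inconsistency in dynamic utility maximization. *Review of Economic Studies*, 23(3):165–180, 1955.

## Appendix A: Growth of the Ratios

**Proof of Claim 2.3.** The sequence $k_n$ decreases to a limit $k\ge\beta$ satisfying $k=\mathbb E\min(X,k)$. This forces $\Pr[X<k]=0$. Since $X$ has positive density immediately above $\beta$, we get $k=\beta$.

The increments of $K_n$ are $L(K_n)$, and $L$ is continuous and positive on $[\beta,\bar x)$. Hence $K_n$ increases to $\bar x$ in all cases.

**Case $\gamma<1$.** For deposits, $1-\gamma=\rho a/(1-\beta\rho)$. Therefore
$$\bar x=\beta+\frac{1-\beta\rho}{\rho}=\frac1\rho.$$

**Case $\gamma=1$.** Let $y_n=(K_n-\beta)/a$. This is the optimal stopping value for $n$ independent exponential variables of mean $1$. It is at most their expected maximum, which is $H_n$.

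Also $y_1=1$ and $y_{n+1}=y_n+e^{-y_n}$. Hence $e^{y_{n+1}}\ge e^{y_n}+1$, and so $y_n\ge\ln n$.

**Case $\gamma>1$.** Let $z_n=m(K_n)/a$ and $q=\gamma/(\gamma-1)$. Since $L(K_n)=az_n^{1-q}$, the recurrence becomes
$$z_{n+1}=z_n\big(1+(\gamma-1)z_n^{-q}\big).$$
As $z_n\to\infty$, it follows that $z_{n+1}^q-z_n^q\to q(\gamma-1)=\gamma$. Thus $z_n\sim(\gamma n)^{1-1/\gamma}$, and
$$K_n\sim\frac{a}{\gamma-1}(\gamma n)^{1-1/\gamma}.$$
For $\gamma=b$, this is $b^{-1/b}n^{1-1/b}$. ∎
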